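\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{C}P^1}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\triang}{\mathcal{T}}
\newcommand{\tree}{\widetilde{\mathcal{T}}}
\newcommand{\glvar}{\mathcal{V}^+}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\shapes}{\CC_{\Imag>0}^N}

\begin{document}
\title[Infinitesimal gluing equations and fixed points]
{Infinitesimal gluing equations and the fixed points of peripheral monodromy}
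\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siejakowski's theorem that the linearized gluing equations of an
ideally triangulated hyperbolic 3-manifold embed in a cohomology exact sequence of the sheaf
of Killing fields. The proof rests on the fact that commuting affine maps of a line, not all
of them translations, have exactly one common fixed point. It uses no rigidity theorem, no
information about character varieties and no auxiliary chain complex, and it applies to every
positively oriented solution whose ends are all incomplete.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary, self-contained proof of the theorem of
Siejakowski~\cite{Sie} which interprets the derivatives of Thurston's gluing equations in terms
of cohomology. There are two steps. First, an infinitesimal deformation of the monodromy comes
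from a change of shapes as soon as the ideal vertices can be made to move along with it.
Second, at an incomplete end the velocity of a vertex is found as the common fixed point of
some commuting affine maps of a line. A count of dimensions does the rest.

\subsection{The gluing complex and the cohomology of Killing fields}
Let $M$ be an oriented 3-manifold with $k$ toroidal ends, and let $\triang$ be an ideal
triangulation of $M$ with $N$ tetrahedra. Thurston's edge equations~\cite{Thu} have the form
$g(z)=\mathbf 1$, where $z\in\shapes$ lists the shapes of the tetrahedra. By the work of
Neumann--Zagier~\cite{NZ} and Choi~\cite{Choi}, each solution gives an exact sequence
\begin{equation}\label{top}
0\to T_{u(z)}U\xrightarrow{Dy}T_z\shapes\xrightarrow{Dg}T_1(\CC^*)^N\xrightarrow{Dp}\CC^k\to0 .
\end{equation}
Here $y\colon U\to g^{-1}(\mathbf 1)$ parametrizes the nearby solutions by the log-parameters
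$u$ of $k$ peripheral curves, and $p$ records which edges run into which ends.

A solution also gives a hyperbolic structure on $M$, and hence a sheaf $\KK$ of Killing fields.
Let $M_0$ be the complement in $M$ of disjoint open tubular neighborhoods of the edges. The pair
$(M,M_0)$ has the exact sequence
\begin{equation}\label{bottom}
0\to H^1(M)\to H^1(M_0)\xrightarrow{\Delta}H^2(M,M_0)\xrightarrow{q}H^2(M)\to0 .
\end{equation}
Coefficients in $\KK$ are understood throughout. In~\cite{Sie} the two middle terms are written
$H^1(M;\KK_{M_0})$ and $H^2(M;\KK_{M,M_0})$.

\begin{theorem}\label{intro-main}
If all ends of $M$ are incomplete, then \eqref{top} embeds as a subcomplex of \eqref{bottom},
and the embedding is an isomorphism on the first and last terms.
\end{theorem}

The detailed statement is Theorem~\ref{main}. For small deformations of the complete structure
this is \cite[Theorems~1.1 and~3.4]{Sie}, with the same maps. The latter theorem also calls two
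of the maps unique. That clause is true in the sense in which it is proved there, but not
literally; see Remark~\ref{unique}.

\subsection{Earlier approaches}
The proof in~\cite{Sie} draws on the deformation theory of the complete structure. It quotes
the dimension of the character variety, the fact that peripheral traces are local coordinates
on it, and Porti's computation~\cite{Por} of the twisted cohomology of $M$. We keep the
definition of the embedding from~\cite{Sie}, together with the short calculation of the
monodromy about an edge, and we use none of these three results. The equalities
$\dim H^1(M)=\dim H^2(M)=k$ become consequences of the theorem.

The closest later work is the proof by Ming and Wu~\cite{MW} of the 1-loop Conjecture of
Dimofte--Garoufalidis~\cite{DG}. They evaluate infinitesimal M\"obius transformations at the
developed ideal vertices. This gives a chain map from the adjoint chain complex of the manifold
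relative to its boundary to a complex on the boundary tori, which is acyclic at incomplete
ends. They then reduce the mapping cone by Gaussian elimination and compute that the remaining
differential is the linearized gluing map. Combined with Poincar\'e duality, this identifies
$\Ker Dg$ and $\Coker Dg$ with $H^1(M)$ and $H^2(M)$, also far from the complete structure. We
therefore claim no novelty for the wider range of Theorem~\ref{intro-main}.

\subsection{The fixed point method}
It is classical that one can recover the shapes from a representation of $\pi_1(M)$ by placing
the ideal vertices at fixed points of the peripheral subgroups; see \cite{Thu}
and~\cite[\S3]{BFGKR}. We apply this idea, to first order, to the free group $\pi_1(M_0)$. The
tangent lines at the ideal vertices appear here as they do in~\cite{MW}, and
Lemma~\ref{fixed} is an elementary counterpart of the acyclicity used there. The saving is that
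the fixed points invert the map from shapes to cohomology directly. The boundary complex, the
mapping cone, the elimination and the duality all drop out, and no abstract isomorphism has to
be identified afterwards with the map in the theorem.

The exactness of \eqref{top} is quoted in~\cite{Sie}. So that no part of the theorem rests on a
citation, we prove it in Section~\ref{choi-proof} by a short version of Choi's argument.

\section{Gluing equations and monodromy}
\subsection{Ideal triangulations and the gluing complex}
Let $M$ be the interior of a compact, connected, oriented 3-manifold whose boundary consists of
tori $T_1,\dots,T_k$, where $k\geq1$. An ideal triangulation $\triang$ with $N$ tetrahedra has
$2N$ faces and $N$ edges $e_1,\dots,e_N$. We view the $T_l$ as the vertex links, oriented as
seen from the ends. The $j$-th tetrahedron contributes four triangles to them, and the corners
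of each are labeled counterclockwise by the shape parameters
\[
z_j,\qquad z_j'=1/(1-z_j),\qquad z_j''=1-1/z_j ,
\]
whose product is $-1$. The two ends of $e_i$ are vertices of the links. They are surrounded by
the same labels in opposite cyclic orders, and $g_i(z)$ is the product of these labels. Put
$g=(g_i)\colon\shapes\to(\CC^*)^N$ and $\glvar=g^{-1}(\mathbf 1)$. For $z\in\glvar$ the angle
sums at the $N$ edges are positive multiples of $2\pi$ with total $2\pi N$. Thus each is $2\pi$,
and $z$ defines a hyperbolic structure on $M$.

Let $K_{li}$ be the number of ends of $e_i$ on $T_l$, and define $p\colon(\CC^*)^N\to(\CC^*)^k$ by
$p_l(x)=\prod_ix_i^{K_{li}}$. On each $T_l$ fix an oriented, homotopically non-trivial closed
curve $\theta_l$ in normal position. Its \emph{log-parameter} $u_l(z)$ is the sum of the
logarithms of the labels of the corners which it cuts off on its left, minus the corresponding
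sum on its right. We write $u=(u_1,\dots,u_k)$.

\begin{lemma}[Neumann--Zagier~\cite{NZ}, Choi~\cite{Choi}]\label{choi}
Near any $z\in\glvar$, the set $\glvar$ is a complex manifold on which $u$ is a chart. If
$y\colon U\to\glvar$ is the inverse of this chart, then \eqref{top} is exact.
\end{lemma}

The proof is given in Section~\ref{choi-proof} and is independent of the rest of the paper.

\subsection{Developing the ideal vertices}
The space $M_0$ deformation-retracts onto the graph dual to $\triang$, which has $N$ vertices
and $2N$ edges. Hence $\Gamma=\pi_1(M_0)$ is free of rank $N+1$. Take one tetrahedron for each
vertex of the universal cover of this graph, and glue these tetrahedra along faces as the edges
of that tree prescribe. We call the resulting complex $\tree$ and its vertex set $V$. The group
$\Gamma$ acts on $\tree$ with quotient $\triang$.

Let $z\in\shapes$ be arbitrary. Put three vertices of one tetrahedron of $\tree$ at
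$\infty,0,1$, and lay out the tetrahedra one after another with the shapes prescribed by $z$.
This gives a map $f_z\colon V\to\PP$ and the monodromy $\varrho_z\colon\Gamma\to PSL_2\CC$.
Both are holomorphic in $z$, and
\begin{equation}\label{equivariance}
f_z(\gamma v)=\varrho_z(\gamma)f_z(v)\qquad(\gamma\in\Gamma,\ v\in V).
\end{equation}

Let $e$ be an oriented edge of $\tree$ over $e_i$. The tetrahedra containing $e$ form an
infinite fan. The \emph{meridian} $m(e)\in\Gamma$ shifts this fan by one full right-handed turn
about $e_i$. It fixes both ends of $e$, it is inverted when $e$ is reversed, and
$m(\gamma e)=\gamma m(e)\gamma^{-1}$. In a projective coordinate $w$ in which the developed edge
runs from $0$ to $\infty$, each of the other vertices of the fan is obtained from the preceding
one by multiplying by a shape parameter. Therefore
\begin{equation}\label{edge}
\varrho_z(m(e))\colon w\mapsto g_i(z)\,w .
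\end{equation}

Let $v\in V$ lie over the $l$-th end, and let $T_l^\circ$ be $T_l$ with small discs about its
vertices removed. The vertices over this end correspond to the components of the preimage of
$T_l^\circ$ in the universal cover of $M_0$. So the stabilizer $\Gamma_v$ is the image of
$\pi_1(T_l^\circ)$, for a suitable base path. The loops about the holes map to meridians of
edges at $v$, and killing these loops leaves $\pi_1(T_l)\cong\ZZ^2$. Hence
\begin{equation}\label{abelian}
\Gamma_v\text{ is abelian modulo the meridians of the edges at }v .
\end{equation}

Now let $z\in\glvar$. In a coordinate with $f_z(v)=\infty$, the group $\Gamma_v$ acts by
similarities of $\CC$, and Thurston's completeness condition says that they are all
translations. Thus the $l$-th end is \emph{incomplete} when some element of
$\varrho_z(\Gamma_v)$ has derivative different from $1$ at its fixed point $f_z(v)$. An element
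representing $\theta_l$ acts as $w\mapsto e^{u_l(z)}w+\mathrm{const}$. In particular, the end is
incomplete if $0<|u_l(z)|<\pi$.

\subsection{Cohomology classes from variations of the shapes}
Fix $z\in\glvar$ and write $f=f_z$, $\varrho=\varrho_z$. We identify the algebra
$\lie=\mathfrak{sl}_2\CC$ of Killing fields of $\mathbb H^3$ with the algebra of holomorphic
vector fields on $\PP$. These are the fields $Q(w)\,\partial_w$ with $Q$ a polynomial of degree
at most two. The push-forward by $\varrho(\gamma)$ of a field or of a tangent vector $X$ is
written $\gamma\cdot X$. On $\lie$ this is the adjoint action, and $\KK$ is the associated local
system. So $H^1(M_0)$ is the space of cocycles
\[
c\colon\Gamma\to\lie,\qquad c(\gamma\eta)=c(\gamma)+\gamma\cdot c(\eta),
\]
modulo the coboundaries $c_X(\gamma)=X-\gamma\cdot X$, where $X\in\lie$.

Following Weil~\cite{Weil}, we associate to $\xi\in T_z\shapes$ the cocycle and the class
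\[
c_\xi(\gamma)=\frac{d}{ds}\Big|_{s=0}\varrho_{z+s\xi}(\gamma)\,\varrho(\gamma)^{-1},
\qquad D\Sigma(\xi)=[c_\xi]\in H^1(M_0).
\]
The same construction for the representations $\varrho_{y(u)}$, which factor through
$\pi_1(M)$, gives $D\Sigma'\colon T_{u(z)}U\to H^1(M)$. These are the maps $D\Sigma_\triang$ and
$D\Sigma'_{\triang,\theta}$ of~\cite{Sie}, where they are described as derivatives of maps to
character varieties followed by Weil's isomorphism.

\section{The embedding of the gluing complex}
\subsection{The exact sequence of the pair}
Choose an oriented edge $\tilde e_i$ of $\tree$ over each $e_i$, and put $m_i=m(\tilde e_i)$. Up
to homotopy, $M$ is obtained from the graph $M_0$ by attaching $N$ discs, transverse to the
edges, along $m_1,\dots,m_N$. Hence $H^1(M,M_0)=H^2(M_0)=0$, and the long exact sequence of the
pair shows that \eqref{bottom} is exact. Evaluation on the discs identifies $H^2(M,M_0)$ with
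$\lie^N$, and then
\[
\Delta[c]=\bigl(c(m_1),\dots,c(m_N)\bigr).
\]
Let $t_i\in\lie$ be the unit infinitesimal translation along the developed edge $\tilde e_i$. In
the coordinate of \eqref{edge} it is $w\,\partial_w$, so it vanishes at both ends of that edge.
As in \cite[\S3.3]{Sie}, define the injective map
\[
\alpha\colon T_1(\CC^*)^N=\CC^N\to H^2(M,M_0),\qquad\alpha(x)=(x_1t_1,\dots,x_Nt_N).
\]
Reversing an edge reverses both its disc and its translation, so $\alpha$ does not depend on the
choices made.

\begin{theorem}\label{main}
Let $z\in\glvar$ be a solution with all ends incomplete, for instance one with $0<|u_l(z)|<\pi$
for all $l$. Then there is a unique map $\beta$ for which the diagram
\[
\begin{tikzcd}[column sep=1.6em,row sep=1.7em]
&0\arrow{d}&0\arrow{d}&0\arrow{d}&0\arrow{d}&\\
0\arrow{r}
&T_{u(z)}U\arrow{r}{Dy}\arrow{d}{D\Sigma'}
&T_z\shapes\arrow{r}{Dg}\arrow{d}{D\Sigma}
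&T_1(\CC^*)^N\arrow{r}{Dp}\arrow{d}{\alpha}
&\CC^k\arrow{r}\arrow{d}{\beta}&0\\
0\arrow{r}
&H^1(M)\arrow{r}\arrow{d}
&H^1(M_0)\arrow{r}{\Delta}\arrow{d}
&H^2(M,M_0)\arrow{r}{q}\arrow{d}
&H^2(M)\arrow{r}\arrow{d}&0\\
&0\arrow{r}
&\Coker D\Sigma\arrow{r}{\overline\Delta}\arrow{d}
&\Coker\alpha\arrow{r}\arrow{d}&0&\\
&&0&0&&
\end{tikzcd}
\]
commutes, and all its rows and columns are exact. Any map which makes the middle square commute
in place of $\alpha$ agrees with $\alpha$ on the image of $Dg$.
\end{theorem}

We prove the theorem in Section~\ref{main-proof}, after two lemmas.

\subsection{Motions of the ideal vertices}
\begin{definition}
A \emph{motion} for a cocycle $c$ is a family of tangent vectors $a(v)\in T_{f(v)}\PP$, indexed
by $v\in V$, such that
\begin{equation}\label{motion}
a(\gamma v)=\gamma\cdot a(v)+c(\gamma)\big|_{f(\gamma v)}\qquad(\gamma\in\Gamma,\ v\in V).
\end{equation}
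\end{definition}

There are two basic examples. Differentiating \eqref{equivariance} shows that
$a_\xi(v)=\frac{d}{ds}\big|_{s=0}f_{z+s\xi}(v)$ is a motion for $c_\xi$. For $X\in\lie$, the
values $a_X(v)=X|_{f(v)}$ form a motion for $c_X$.

A field in $\lie$ is determined by its values at three distinct points, and these values are
arbitrary. It follows that \emph{velocities at four distinct points leave the cross-ratio
stationary if and only if they are the values of a field in $\lie$}. Indeed, fields in $\lie$
preserve cross-ratios, so we may subtract one and assume that three of the velocities vanish;
and the cross-ratio is a M\"obius function of the fourth point.

\begin{lemma}\label{from-shapes}
If $a$ is a motion for $c$, then $a=a_\xi+a_X$ and $c=c_\xi+c_X$ for some $\xi\in T_z\shapes$ and
$X\in\lie$. In particular, $[c]\in\im D\Sigma$.
\end{lemma}
\begin{proof}
The velocities $a$ change the shape of each tetrahedron $\sigma$ of $\tree$ at some rate. By
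\eqref{motion}, the velocities on $\gamma\sigma$ differ from a M\"obius image of those on
$\sigma$ by the values of a field in $\lie$. So the rate is the same for $\sigma$ and
$\gamma\sigma$, and the rates define a vector $\xi\in T_z\shapes$.

Now $a-a_\xi$ leaves every shape stationary, so on each tetrahedron it agrees with a field in
$\lie$. Adjacent tetrahedra share three vertices and hence give the same field. Thus
$a-a_\xi=a_X$ for a single $X$. Finally, \eqref{motion} shows that a motion determines its
cocycle, because $f(V)$ has at least three points. Therefore $c=c_\xi+c_X$.
\end{proof}

\begin{lemma}\label{fixed}
Suppose that all ends are incomplete. If $\Delta[c]\in\im\alpha$, then $c$ has exactly one
motion.
\end{lemma}
\begin{proof}
Put $L_v=T_{f(v)}\PP$. By the cocycle identity, the affine maps
\[
L_v\to L_{\gamma v},\qquad x\mapsto\gamma\star x=\gamma\cdot x+c(\gamma)\big|_{f(\gamma v)}
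\]
define an action of $\Gamma$ on the disjoint union of the lines $L_v$. Equation~\eqref{motion}
reads $a(\gamma v)=\gamma\star a(v)$.

By hypothesis $c(m_i)$ is a multiple of $t_i$. Since $\varrho(m_i)=1$, we have
$c(\gamma m_i^{\pm1}\gamma^{-1})=\pm\gamma\cdot c(m_i)$. So for every edge $e$ of $\tree$ we have
$\varrho(m(e))=1$, and the field $c(m(e))$ vanishes at both ends of the developed edge. Hence the
meridians of the edges at $v$ act trivially on $L_v$, and by \eqref{abelian} the group $\Gamma_v$
acts on $L_v$ by commuting affine maps.

As the end is incomplete, one of these maps has linear part different from $1$. It has exactly
one fixed point $a(v)$. The other maps commute with it, so they fix $a(v)$ as well. Any motion
must take the value $a(v)$ at $v$. Conversely, $\gamma\star a(v)$ is fixed by
$\gamma\Gamma_v\gamma^{-1}=\Gamma_{\gamma v}$ and so equals $a(\gamma v)$. Thus $a$ is a motion.
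\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{main-proof}
The first row is exact by Lemma~\ref{choi}, and the second is \eqref{bottom}. The left square
commutes by the definition of $D\Sigma'$. By \eqref{edge}, the transformation
$\varrho_{z+s\xi}(m_i)$ is conjugate to $w\mapsto g_i(z+s\xi)w$. The conjugating map depends on
$s$, but it contributes nothing to the derivative at $s=0$, because $g_i(z)=1$. Hence
$c_\xi(m_i)=dg_i(\xi)\,t_i$, that is, $\Delta\circ D\Sigma=\alpha\circ Dg$. In particular
$\overline\Delta$ is defined.

Suppose that $c_\xi=c_X$. This cocycle has class zero, so the uniqueness in Lemma~\ref{fixed}
gives $a_\xi=a_X$. Since $a_X$ leaves all shapes stationary, $\xi=0$. Then $a_X=0$, so $X=0$.
This shows both that $D\Sigma$ is injective and that the coboundaries form a space of dimension
$3$. A cocycle takes arbitrary values on the $N+1$ free generators of $\Gamma$, so
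\[
\dim\Coker D\Sigma=3(N+1)-3-N=2N=\dim\Coker\alpha .
\]

If $\Delta[c]\in\im\alpha$, then $c$ has a motion by Lemma~\ref{fixed}, and so
$[c]\in\im D\Sigma$ by Lemma~\ref{from-shapes}. Thus $\overline\Delta$ is injective, and
therefore bijective.

By the Snake Lemma applied to the two middle columns, $D\Sigma$ and $\alpha$ induce isomorphisms
$\Ker Dg\to\Ker\Delta$ and $\Coker Dg\to\Coker\Delta$. Since the first two rows are exact, the
first of these is $D\Sigma'$, and the second is an isomorphism $\beta\colon\CC^k\to H^2(M)$ with
$\beta\circ Dp=q\circ\alpha$. This equation determines $\beta$ because $Dp$ is onto. Likewise,
$\alpha\circ Dg=\Delta\circ D\Sigma$ determines $\alpha$ on $\im Dg$.\qed

\begin{remark}\label{unique}
In \cite[Theorem~3.4]{Sie} both $\alpha$ and $\beta$ are said to be unique. The proof there
fixes $\alpha$ by the formula above and shows that $\beta$ is then determined, as we have done.
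The diagram alone determines neither map. Indeed, choose a linear map
$\varphi\colon\CC^k\to H^2(M,M_0)$ with $q\circ\varphi=\beta$. The upper squares still commute
for the pair $(\alpha+\varphi\circ Dp,\,2\beta)$. Composing with $q$ shows that the kernel of
$\alpha+\varphi\circ Dp$ lies in $\Ker Dp$, so it is zero. The new third row is exact, being a
quotient of exact complexes.

On the other hand, if no $dg_i$ vanishes at $z$, then $\alpha$ is the only map which makes the
middle square commute and sends the $i$-th basis vector into the $i$-th factor of $\lie^N$ for
each $i$. This is immediate from $c_\xi(m_i)=dg_i(\xi)\,t_i$.
\end{remark}

\begin{remark}
The hypothesis on the ends is necessary. If the end under $v$ is complete, then $\Gamma_v$ acts
trivially on $L_v$ by push-forward, so the zero cocycle has a motion $a$ with $a(v)\neq0$. Write
$a=a_\xi+a_X$ and $0=c_\xi+c_X$ as in Lemma~\ref{from-shapes}. Then $D\Sigma(\xi)=0$. If $\xi$
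were zero, $X$ would be a $\Gamma$-invariant field not vanishing at $f(v)$, which we place at
$\infty$. But $\varrho(\Gamma_v)$ contains a non-trivial translation, since the link is a
Euclidean torus. So $X$ would be a constant multiple of $\partial_w$, which does vanish at
$\infty$. Hence $\xi\neq0$, and $D\Sigma$ is not injective.
\end{remark}

\subsection{Proof of Lemma~\ref{choi}}\label{choi-proof}
We follow the positivity argument of Choi~\cite{Choi}; compare also \cite[\S6]{BFGKR}. The
symplectic identity of Neumann--Zagier~\cite{NZ,Neu} on which it relies is proved here, in the
case needed, by computing an area in two ways.

The function $p_l\circ g$ is the product of all corner labels on $T_l$. It is therefore
constant, and equal to its value $1$ at $z$. So $Dp\circ Dg=0$. The matrix of $Dp$ is
$[K_{li}]$. If $\sum_l\lambda_lK_{li}=0$ for all $i$, then $\lambda_l+\lambda_{l'}=0$ whenever an
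edge joins the ends $l$ and $l'$, which may coincide. The three edges of a face then force
$\lambda$ to vanish at its three vertices, so $\lambda=0$. Thus $Dp$ is onto, and
$\dim\Ker Dg\geq k$.

It suffices to show that $Du$ is injective on $\Ker Dg$. For then $\dim\Ker Dg=k$ and
$\im Dg=\Ker Dp$, and the map $(g,u)\colon\shapes\to p^{-1}(\mathbf 1)\times\CC^k$ is a local
biholomorphism at $z$. Its inverse, restricted to $\{\mathbf 1\}\times U$, is $y$, and $Dy$ is an
isomorphism onto $\Ker Dg$.

So let $Dg(\xi)=0$ and $Du(\xi)=0$. The derivatives of $\log z_j$, $\log z_j'$, $\log z_j''$
along $\xi$ are
\[
b_j=\xi_j/z_j,\qquad b_j'=\xi_j/(1-z_j),\qquad b_j''=-b_j-b_j' .
\]
In each triangle of $T_l$ draw the three segments joining the midpoints of the sides. These
segments cut $T_l$ into the central triangles and one polygon about each vertex. Orient each
segment so that the corner it cuts off lies on its left, and assign to it the number $b_j$,
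$b_j'$ or $b_j''$ of that corner. The sum around a central triangle is zero, and the sum around
the polygon at an end of $e_i$ is $dg_i(\xi)=0$. We thus have a cellular cocycle on $T_l$. Its
period along $\theta_l$ is $du_l(\xi)=0$. Hence its periods $P_1,P_2$ on a positive basis of
$H_1(T_l;\ZZ)$ are linearly dependent over $\ZZ$.

Integrate the cocycle on the vertices of the universal cover of $T_l$, and extend affinely over
the segments and equivariantly over the cells. This gives a piecewise smooth map $\phi$ to
$\CC$, which changes by the periods under deck transformations. The pull-back by $\phi$ of the
area form descends to $T_l$. By Stokes' theorem on a fundamental quadrilateral, its integral is
$\Imag(\overline{P_1}P_2)=0$.

We now compute the same integral cell by cell. A cell whose oriented boundary carries the values
$s_1,\dots,s_n$ contributes the signed area of the closed polygon with these sides, namely
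$\frac12\sum_{r<r'}\Imag(\overline{s_r}\,s_{r'})$. The cells at the two ends of an edge of
$\triang$ carry the same values in opposite orders, so their contributions cancel in the sum
over all the tori. Each of the four central triangles of the $j$-th tetrahedron carries
$-b_j,-b_j',-b_j''$ and contributes $\frac12\Imag(\overline{b_j}\,b_j')$. Altogether,
\[
0=2\sum_{j=1}^N\Imag\bigl(\overline{b_j}\,b_j'\bigr)
 =2\sum_{j=1}^N\frac{\Imag z_j}{|z_j(1-z_j)|^2}\,|\xi_j|^2 .
\]
Since every $\Imag z_j$ is positive, $\xi=0$.\qed

\end{document}
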